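\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\emptyword}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{procedure}[theorem]{Procedure}

\newenvironment{mylist}{\begin{list}{}{
\setlength{\topsep}{2mm}\setlength{\parsep}{0mm}
\setlength{\itemsep}{0.5mm}\setlength{\labelwidth}{7mm}
\setlength{\labelsep}{3mm}\setlength{\leftmargin}{12mm}}}{\end{list}}

\title{Geodesics in Artin groups of type $(2,3,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, in the Artin group
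$$G=\langle a,b,c \mid aba=bab,\ ac=ca,\ {}_n(b,c)={}_n(c,b)\rangle$$
with $n\geq 6$, length preserving rules and free reduction take any word to a
geodesic in quadratic time, and that rules on two generators connect any two
geodesics for the same element. The proof consists of an induction on word
length and a recursive procedure with three cases.

Holt and Rees stated this theorem for $n\geq 5$. We show by an explicit example
that it is false for $n=5$, so our proof covers every case in which their
statement holds.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The purpose of this article is to give a simple proof of the following theorem.

\begin{theorem}
\label{thm:main}
Let $n\geq 6$, and let
$$G=\langle a,b,c \mid aba=bab,\ ac=ca,\ {}_n(b,c)={}_n(c,b)\rangle.$$
Then $G$ has a system $\cR$ of length preserving rewrite rules such that:
\begin{mylist}
\item[(i)] every word over $\{a,b,c\}$ can be transformed to a geodesic in
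quadratic time, by rules of $\cR$ and free reduction;
\item[(ii)] any geodesic word can be transformed to any other geodesic word for
the same element, by rules of $\cR$ that each involve only two generators.
\end{mylist}
\end{theorem}

Our notation and our model of computation are described in
Section~\ref{sec:notation}.

This is the main theorem of Holt and Rees \cite{HR23}, except that they allow
$n=5$, when $G$ has spherical type $H_3$. That case has to be removed:
Example~\ref{eg:five} shows that no system of length preserving rules satisfies
(ii) when $n=5$. The same example shows that $H_3$ subdiagrams must be excluded
from the generalisation to higher rank in \cite[Theorem 1.1]{BCHMR}. We do not
decide whether (i) alone holds for $n=5$ with rules of some other kind.

The arguments of \cite{HR23,BCHMR} extend a method that was introduced for large
and sufficiently large type in \cite{HR12,HR13}, and adapted to 3-free groups in
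\cite{BCMW}. They define several kinds of critical word, chain moves on these
into rightward reducing sequences, and then examine each way in which a further
move can overlap such a sequence. None of this is needed here. The only result
that we quote in proving Theorem~\ref{thm:main} is the description of geodesics
in 2-generator Artin groups by Mairesse and Math\'eus \cite{MM}.

We prove directly that each coset of a standard 2-generator subgroup $H$
contains an element $g$ with $|gh|=|g|+|h|$ for all $h\in H$, as happens in a
Coxeter group. The one step that involves all three generators is a short
infinite descent, Lemma~\ref{lem:descent}. Part (ii) of the theorem follows
quickly. For part (i) we use two factorisations of an element, one suited to
multiplication by $a$ and the other to multiplication by $c$. The same lemma
lets us pass from either to the other in linear time.

Several of the ideas come from earlier work. Our induction is modelled on those
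for positive words in \cite{Garside,BS}, and its conclusion is an analogue of
Tits' theorem for Coxeter groups \cite{Tits}. For words that represent the
identity, reduction without increase of length is due to Chermak \cite{Chermak}.
Longest 2-generator divisors were used for groups of large type in \cite{CHR},
and the coset property above is implicit in the last proof of \cite{HR23}, where
it is deduced from the analysis of reducing sequences. We follow
\cite{BCMW,HR23} in letting $G$ act on classes of words. Our two factorisations
are analogues of Dehornoy's alternating normal forms for positive braids
\cite{Dehornoy}, and the construction of geodesics in
Proposition~\ref{prop:store} is essentially that of \cite{MM}. Whether
2-generator moves suffice for trivial words in braid groups, a question close to
that of Example~\ref{eg:five}, is studied by Vernitski \cite{Vernitski}.

Section~\ref{sec:geodesics} establishes the coset property and deduces that
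geodesics are connected by 2-generator moves. Section~\ref{sec:switch} describes
the procedure that switches between the two factorisations.
Section~\ref{sec:proofs} specifies $\cR$ and completes the proof.

Here is the example that rules out $n=5$. After it, we always assume that
$n\geq 6$.

\begin{example}
\label{eg:five}
Let $n=5$. We use two standard facts: the element $\Delta=(acb)^5$ is central in
$G$ \cite[\S7]{BS}, and each pair of standard generators generates a copy of the
corresponding 2-generator Artin group \cite{vdL}. The defining relations give
\begin{align*}
\Delta &=_G c\cdot aba\cdot cbc\cdot aba\cdot cbcab
 =_G cba\cdot bcbcb\cdot abcbcab\\
 &=_G cba\cdot cbcbc\cdot abcbcab = cbac\cdot u\cdot cab,
\end{align*}
where $u:=bcb\,ca\,bcb$. As $\Delta$ is central, we have $\Delta=_G vu$ with
$v:=cab\,cbac$. Put $\xi:=a^2bcb^{-1}a^{-2}$ and $w:=u\xi u^{-1}$. Then
$w=_G v^{-1}\xi v$. These two words have lengths $23$ and $21$, so $w$ is not
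geodesic.

Consider the four words obtained from $w$ by reversing either, both or neither
of its subwords $ca$ and $a^{-1}c^{-1}$. They are freely reduced. Up to
inversion, each of their 2-generator subwords is contained in one of
$$ac,\quad ca,\quad ab,\quad ba^2b,\quad bcbc,\quad cbcb,\quad bcb^{-1}.$$
By Proposition~\ref{prop:MM} below, each of the last five words is the only
geodesic for its element in the relevant 2-generator group. So these four words
are all that can be reached from $w$ by length preserving rules on two
generators.

Now let $w_0x$ be the shortest non-geodesic prefix of $w$, where $x$ is a
letter. Since the relators have even length, $w_0$ is equal in $G$ to a geodesic
$w_1x^{-1}$. The geodesics $w_0$ and $w_1x^{-1}$ are not related by such rules,
because otherwise $w$ could be transformed to a word containing $x^{-1}x$.
Hence (ii) fails. The rules of \cite{HR23} are composites of 2-generator rules,
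so they also fail to shorten $w$.
\end{example}

\section{Notation}
\label{sec:notation}

Let $S:=\{a,b,c\}$. A \emph{letter} is an element $s^{\pm1}$ with $s\in S$, and
its \emph{name} is $s$. Words are strings of letters, and $\emptyword$ is the
empty word. A \emph{syllable} of a freely reduced word is a maximal non-empty
subword that is a power of one letter. The alternating word of length $k$ in $s$
and $t$ is written ${}_k(s,t)$ if it begins with $s$, and $(s,t)_k$ if it ends
with $t$. Such words are \emph{positive alternating}, and their inverses are
\emph{negative alternating}.

A \emph{pair} is a subset $X=\{s,t\}$ of $S$ of size two. We write
$m_X\in\{2,3,n\}$ for the length of the relation between $s$ and $t$, and set
$$G_X:=\langle s,t\mid {}_{m_X}(s,t)={}_{m_X}(t,s)\rangle.$$
We do not assume that $G_X$ embeds in $G$. An \emph{$X$-word} is a word whose
letters have names in $X$, and an \emph{$X$-geodesic} is an $X$-word that is
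geodesic in $G_X$.

We write $|w|$ for the length of a word, and $|h|$ for the length of a geodesic
for an element $h$ of $G$ or $G_X$. A \emph{final letter} of $h$ is the last
letter of some geodesic for $h$. All relators have even length, so for a letter
$x$ we have $|hx|=|h|-1$ if $x^{-1}$ is a final letter of $h$, and $|hx|=|h|+1$
otherwise.

Running times are for fixed $n$, on the usual random access machine: for an
input of length $N$, operations on pointers and integers with $O(\log N)$ bits
take unit time.

\section{Geodesic words and 2-generator moves}
\label{sec:geodesics}

\subsection{Words on two generators}

For a freely reduced $X$-word $u$, let $p(u)$ be the largest $k\leq m_X$ such
that $u$ has a positive alternating subword of length $k$. Define $q(u)$ in the
same way using negative alternating subwords.

\begin{proposition}[{\cite[Proposition 4.3]{MM}}]
\label{prop:MM}
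Let $m_X\geq 3$. A freely reduced $X$-word $u$ is an $X$-geodesic if and only if
$p(u)+q(u)\leq m_X$. If the inequality is strict, then $u$ is the only geodesic
for its element of $G_X$.
\end{proposition}

\begin{lemma}
\label{lem:dihedral}
Let $X$ be a pair, $s\in X$ and $h\in G_X$.
\begin{mylist}
\item[(i)] The coset $h\langle s\rangle$ contains exactly one element $h/s$ that
has no final letter named $s$, and $|(h/s)s^k|=|h/s|+|k|$ for all $k\in\Z$. In
particular, $s$ and $s^{-1}$ are not both final letters of $h$.
\item[(ii)] If $h$ has two final letters, then every geodesic for $h$ has at
least $m_X$ syllables.
\end{mylist}
\end{lemma}
\begin{proof}
Both parts are clear in $\Z^2$, so let $m_X\geq3$.

(i) A shortest element of the coset has no final letter named $s$. If $u$ is a
geodesic for any element with that property, then $us$ and $us^{-1}$ are
geodesic. Repeating the last letter of a word changes neither $p$ nor $q$, so
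$us^k$ is geodesic for all $k$. This gives the formula, and hence uniqueness.

(ii) A geodesic $u$ for $h$ is not unique, so $p(u)+q(u)=m_X$. The letters of a
positive and of a negative alternating subword of $u$ all lie in different
syllables.
\end{proof}

\subsection{Words on three generators}

\begin{definition}[2-generator moves and the set $W$]
Let $\cR_2$ be the set of rules $u\to u'$ in which, for some pair $X$, the words
$u$ and $u'$ are $X$-geodesics for the same element of $G_X$. A \emph{move} is
an application of such a rule to a subword. Words $w,w'$ are \emph{equivalent},
written $w\sim w'$, if they are connected by moves. Let $W$ be the set of words
$w$ such that every word equivalent to $w$ is freely reduced.
\end{definition}

The set $W$ contains the geodesics of $G$, and is closed under equivalence and
under taking subwords. Every $X$-word in $W$ is an $X$-geodesic. Otherwise its
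shortest non-geodesic prefix $ux$ would satisfy $u\sim u'x^{-1}$ for some $u'$.

The \emph{final letters} of $w\in W$ are the last letters of the words
equivalent to $w$, and $D(w)\subseteq S$ is the set of their names. We call $w$
\emph{$X$-minimal} if $w\in W$ and $D(w)\cap X=\emptyset$. Every $w\in W$ is
equivalent to a word $vu$ with $v$ $X$-minimal and $u$ an $X$-geodesic: choose
an equivalent word that ends in as long an $X$-word as possible.

\begin{proposition}
\label{prop:coset}
Let $X$ be a pair, let $v,v'$ be $X$-minimal, and let $u,u'$ be $X$-geodesics.
Then:
\begin{mylist}
\item[(i)] $vu\in W$;
\item[(ii)] if $vu\sim v'u'$, then $v\sim v'$, and $u$ and $u'$ are equal in
$G_X$.
\end{mylist}
\end{proposition}

We prove this by induction on $|vu|$, for all three pairs together. Length $0$
is trivial. So fix $L\geq1$, assume the proposition whenever $|vu|<L$, and call
a word \emph{short} if it lies in $W$ and has length less than $L$. We first
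derive two lemmas from this assumption.

For a short word $w\sim vu$, with $v$ and $u$ as above, the word $w/X:=v$ is
determined up to equivalence, and the element $w_X\in G_X$ represented by $u$ is
determined. Suppose that $w\sim w'y$ for an $X$-word $y$. Factorising $w'$, and
recalling that $X$-words in $W$ are $X$-geodesics, we find that
\begin{equation}
\label{eq:tail}
w/X\sim w'/X,\qquad w_X=w'_X\,y,\qquad |w_X|=|w'_X|+|y|.
\end{equation}
In particular,
\begin{equation}
\label{eq:final}
\text{the final letters of $w$ with names in $X$ are the final letters of $w_X$.}
\end{equation}

For $s\in S$, we can write $w\sim w's^k$ with $s\notin D(w')$, by taking $|k|$
maximal. If $s\in X$, then $w'/X\sim w/X$ and $w'_X=w_X/s$, by \eqref{eq:tail},
\eqref{eq:final} and Lemma~\ref{lem:dihedral}\,(i). So $w'$ is determined up to
equivalence, and we denote it by $w/s$. We abbreviate $(w/s)/t$ to $w/s/t$.

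\begin{definition}[Endings]
The \emph{endings} of a short word $w$ are strings of elements of $S$, defined
recursively. The empty string is an ending of $w$. For $s\in S$, the string
$\sigma s$ is an ending of $w$ if $s\in D(w)$ and $\sigma$ is an ending of $w/s$.
\end{definition}

For instance, $w$ has the ending $ba$ when $a\in D(w)$ and $b\in D(w/a)$. Any
suffix of an ending is an ending.

\begin{lemma}
\label{lem:endings}
Let $w$ be short, let $X=\{s,t\}$ be a pair, and put $m:=m_X$.
\begin{mylist}
\item[(i)] If some element of $w_X\langle s\rangle$ has two final letters, then
$w/s$ has the ending $(s,t)_{m-1}$.
\item[(ii)] If $s,t\in D(w)$, then $w$ has the endings $(t,s)_m$ and $(s,t)_m$.
\end{mylist}
\end{lemma}
\begin{proof}
(i) Starting from $w/s$, form $w/s/t$, $w/s/t/s,\ldots$ for as long as the length
drops. Suppose that it drops $r$ times, so that $(s,t)_r$ is an ending of $w/s$.
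The word reached is $X$-minimal, so the powers removed make up a geodesic $u$
for $w_X/s$ with $r$ syllables. By Lemma~\ref{lem:dihedral}, the given element
has a geodesic $us^k$, and $r+1\geq m$.

(ii) By \eqref{eq:final}, $w_X$ has two final letters. Apply (i), and then apply
it with $s$ and $t$ interchanged.
\end{proof}

\begin{lemma}
\label{lem:descent}
No short word has both of the endings in any of the following lists:
$$\mathrm{(A)}\ \ ba,\ bc;\qquad\quad
\mathrm{(B)}\ \ ab,\ bcbcb;\qquad\quad
\mathrm{(C)}\ \ a,\ bcb.$$
\end{lemma}
\begin{proof}
We show that any counterexample $w$ yields a shorter one, using
Lemma~\ref{lem:endings}\,(ii) repeatedly.

(A) Since $a,c\in D(w)$, the word $w$ also has the endings $ca$ and $ac$. Hence
$b,c\in D(w/a)$ and $a,b\in D(w/c)$. So $w/c$ has the ending $aba$ and, because
$n\geq6$, $w/a$ has the ending $bcbcbc$. As $a$ and $c$ commute, both $w/a/c$
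and $w/c/a$ are $\{a,c\}$-minimal, so both are equivalent to $w/\{a,c\}$. That
word therefore has the endings (B).

(B) The word $w/b$ has the endings $a$ and $bcbc$, and hence also $ac$. So
$w/b/c$ has the endings (C).

(C) Since $a,b\in D(w)$, the word $w$ has the ending $bab$ as well as $bcb$. So
$w/b$ has the endings (A).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coset}]
Call a word $wx$ of length $L$, with last letter $x$, \emph{good} if $w\in W$
and $x^{-1}$ is not a final letter of $w$. Good words are freely reduced. If
$wx$ is good and the pair $Y$ contains the name of $x$, then $|w_Yx|=|w_Y|+1$ by
\eqref{eq:final}, so $x$ is a final letter of $w_Yx$. We say that $wx$
\emph{turns in $Y$} if $w_Yx$ has a second final letter.

\smallskip
{\bf Step 1:} \emph{a good word $wx$ turns in at most one pair.}

Let $s$ be the name of $x$, and suppose that $wx$ turns in both pairs containing
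$s$. Apply Lemma~\ref{lem:endings}\,(i) to each of them. If $s=b$, then $w/s$
has the endings (A). If $s=c$, then it has the endings (C). If $s=a$, then it
has the endings $ab$ and $c$, and hence, by Lemma~\ref{lem:endings}\,(ii), the
endings (B). Each case contradicts Lemma~\ref{lem:descent}.

\smallskip
{\bf Step 2:} \emph{the equivalence class of a good word.}

Suppose that $wx$ turns in $Y$. Let $y$ be the other final letter of $w_Yx$,
which is unique and has a different name from $x$ by
Lemma~\ref{lem:dihedral}\,(i), and let $\eta y$ be a geodesic for $w_Yx$. The
\emph{partners} of $wx$ are the words $w'y$ with $w'\sim(w/Y)\eta$. By
induction, $w'\in W$ and
\begin{equation}
\label{eq:partner}
w'/Y\sim w/Y,\qquad w'_Y\,y=w_Y\,x.
\end{equation}
As $\eta y$ is geodesic, \eqref{eq:final} shows that $w'y$ is good. It turns in
$Y$, and so in no other pair, and its partners are the words $w''x$ with
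$w''\sim w$. A good word that turns in no pair has no partners.

Now apply a move to a good word $wx$. If the last letter is unchanged, then the
result is $w''x$ with $w''\sim w$, which is good and has the same partners as
$wx$. Otherwise $w=\mu\zeta$, and the rule is $\zeta x\to\zeta'y$ for some pair
$Y$ and some $y\neq x$. By \eqref{eq:tail}, we have $\mu/Y\sim w/Y$, and
$w_Yx=\mu_Y\zeta'y$ has length $|\mu_Y|+|\zeta'y|$. So $wx$ turns in $Y$, and
the result $\mu\zeta'y$ is one of its partners.

Thus every word equivalent to $wx$ is either a word $w''x$ with $w''\sim w$ or a
partner of $wx$. All of these are good, so $wx\in W$.

\smallskip
{\bf Step 3:} \emph{the proposition for $|vu|=L$.}

If $u$ is empty, then (i) is trivial. If $u$ or $u'$ is empty in (ii), then
$X$-minimality forces both to be empty. So we may write $u=u_0x$ and
$u'=u_0'y$, and put $w:=vu_0$ and $w':=v'u_0'$. By induction and
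\eqref{eq:final}, the word $vu=wx$ is good, which proves (i).

Suppose that $wx\sim w'y$. If $x=y$, then $w\sim w'$ by Step 2, and (ii) follows
by induction. Otherwise $w'y$ is a partner of $wx$. The pair in which $wx$ turns
consists of the names of $x$ and $y$, so it is $X$, and (ii) is
\eqref{eq:partner}.
\end{proof}

Since $L$ was arbitrary, everything proved for short words holds for all words
in $W$.

\begin{corollary}
\label{cor:geodesic}
The words in $W$ are exactly the geodesics of $G$, and two of them are equal in
$G$ if and only if they are equivalent.
\end{corollary}
\begin{proof}
Let $\Omega$ be the set of equivalence classes $[w]$ with $w\in W$, and let
$\Omega_X$ consist of the classes of $X$-minimal words. By
Proposition~\ref{prop:coset}, the map $[w]\mapsto([w/X],w_X)$ is a bijection
from $\Omega$ to $\Omega_X\times G_X$. So $G_X$ acts on $\Omega$ by right
multiplication on the second coordinate. By \eqref{eq:tail} and
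\eqref{eq:final}, a letter $x$ sends $[w]$ to $[w']$ if $w\sim w'x^{-1}$, and to
$[wx]$ if there is no such $w'$. This description does not depend on $X$. Each
defining relation of $G$ holds in some $G_X$, so the three actions combine to an
action of $G$.

Any $w\in W$ sends $[\emptyword]$ to $[w]$. Hence words of $W$ that are equal in
$G$ are equivalent, and the converse is clear. In particular, each word of $W$
has the same length as a geodesic for its element.
\end{proof}

We can now identify $\Omega$ with $G$, and speak of $D(g)$, $g/X$, $g/s$ and the
endings of an element $g$. By Proposition~\ref{prop:coset}\,(i), each $G_X$
embeds in $G$ with lengths preserved. More generally, if $Y\subset S$ has one or
two elements, then
\begin{equation}
\label{eq:add}
|gh|=|g|+|h|\quad\text{whenever $D(g)\cap Y=\emptyset$ and $h\in\langle Y\rangle$.}
\end{equation}
(When $Y=\{s\}$, write $g=(g/X)g_X$ for a pair $X$ containing $s$, and use
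Lemma~\ref{lem:dihedral}\,(i).) So each left coset of $\langle Y\rangle$ has
just one element $g$ with $D(g)\cap Y=\emptyset$.

\section{Switching between alternating forms}
\label{sec:switch}

From now on $\{s,t\}=\{a,c\}$, in either order, so that $s$ and $t$ commute. We
factorise an element by alternately removing from its right hand end as much as
possible of $\langle b,s\rangle$ and of $\langle t\rangle$.

\begin{definition}[$s$-forms]
\label{def:form}
An \emph{$s$-form} of $g\in G$ is a sequence
$$(h_0,\,t^{j_1},\,h_1,\,\ldots,\,t^{j_r},\,h_r)$$
with product $g$, where $r\geq0$, $h_l\in\langle b,s\rangle$ and $j_l\neq0$,
such that for each $l$:
\begin{mylist}
\item[(i)] the product of the terms before $h_l$ has no final letter named $b$
or $s$;
\item[(ii)] the product of the terms before $t^{j_l}$ has no final letter named
$t$.
\end{mylist}
A word \emph{spells} the form if it is the concatenation of the powers $t^{j_l}$
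and of $\{b,s\}$-geodesics for the $h_l$, in the order shown.
\end{definition}

By \eqref{eq:add}, such a word is geodesic. In particular $r\leq|g|$. If we cut
off an $s$-form after some $h_l$, or replace its last term by any element of
$\langle b,s\rangle$, then we again have an $s$-form. So it is easy to multiply
an $s$-form by $b^{\pm1}$ or $s^{\pm1}$. To multiply by $t^{\pm1}$, we first
convert it to a $t$-form.

\begin{procedure}
\label{proc:switch}
Switch from an $s$-form to a $t$-form.

\smallskip\noindent
{\bf Input:} an $s$-form $(h_0,t^{j_1},\ldots,t^{j_r},h_r)$ of $g$.

\noindent
{\bf Output:} a $t$-form of $g$.

\smallskip\noindent
Write $h_r=hs^ib^k$, where $hs^i=h_r/b$ and $h=h_r/b/s$.

\smallskip\noindent
{\bf Case 1:} $h=1$ and $r=0$. Return $(b^k)$ if $i=0$, and $(1,s^i,b^k)$
otherwise.

\smallskip\noindent
{\bf Case 2:} $h=1$ and $r>0$. Apply the procedure to
$(h_0,\ldots,h_{r-1}s^i)$. Multiply the last term of the result on the right by
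$t^{j_r}b^k$, and return the sequence obtained.

\smallskip\noindent
{\bf Case 3:} $h\neq1$. Apply the procedure to $(h_0,\ldots,t^{j_r},h)$. Write
the last term of the result as $h't^j$ with $t\notin D(h')$. Replace it by the
three terms $h',\,s^i,\,t^jb^k$, and return the sequence obtained.
\end{procedure}

\begin{proposition}
\label{prop:switch}
Procedure~\ref{proc:switch} returns a $t$-form of $g$, after at most $|g|$
recursive calls.
\end{proposition}
\begin{proof}
We use induction on $|g|$. Case 1 is clear. In Case 2, the recursive call is on
an $s$-form of an element $f$ with $|f|\leq|g|-|j_r|$. Since $s$ and $t$
commute, we have $g=ft^{j_r}b^k$, and the result follows.

In Case 3, the recursive call is on an $s$-form of the element $f$ with
$g=fs^ib^k$. By \eqref{eq:final}, we have $fs^i=g/b$ and $f=g/b/s$. As $h\neq1$
has no final letter named $s$, it has one named $b$, so $b\in D(f)$. Therefore
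$f\neq g/b$, that is, $i\neq0$. So $|f|<|g|$, and $g/b$ has the ending $bs$.

By induction and \eqref{eq:final}, the output as far as $h'$ is a $t$-form of
$f/t=ft^{-j}$. Put $e:=(f/t)s^i$, so that $g/b=et^j$ and the whole output has
product $g$. It remains to check that $s\notin D(f/t)$ and that $t,b\notin D(e)$.

A final letter of $f/t$ named $s$ would commute with $t^j$ and so be a final
letter of $f$, which is impossible. Thus $f/t$ is $\{a,c\}$-minimal, and
\eqref{eq:final} gives $t\notin D(e)$. Hence $e=g/b/t$. If $j=0$, then $e=g/b$,
and so $b\notin D(e)$. If $j\neq0$ and $b\in D(e)$, then $g/b$ has the ending
$bt$ as well as $bs$, contrary to Lemma~\ref{lem:descent}\,(A).
\end{proof}

\begin{example}
Let $n=6$. The element $cbcbc\,aba$ has the $a$-form $(1,c,b,c,b,c,aba)$. Since
$aba=_Gbab$, we are in Case 3 with $h=b$ and $i=k=1$. The recursive call returns
the single term $cbcbcb=_Gbcbcb\cdot c$, so the output is $(bcbcb,a,cb)$. This
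recovers the rewriting for which 3-generator critical words were introduced in
\cite{HR23}.
\end{example}

\section{Proof of the main theorem}
\label{sec:proofs}

A \emph{switching rule} is a rule $w\to w'$ in which $w$ spells an $s$-form, and
$w'$ spells the $t$-form computed from it by Procedure~\ref{proc:switch}. Both
words are geodesics for the same element. So the rule preserves length and, like
the reducing sequences that serve as rules in \cite{HR23}, it is a composite of
2-generator moves. Theorem~\ref{thm:main} is contained in the following more
precise statement.

\begin{theorem}
\label{thm:details}
Let $n\geq6$, and let $\cR$ consist of $\cR_2$ and the switching rules. A word
of length $N$ can be transformed to a geodesic by at most $2N$ applications of
rules of $\cR$ and at most $N$ free cancellations. These steps can be found, and
all the intermediate words written out, in time $O(N^2)$. Any two geodesics for
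the same element are connected by rules of $\cR_2$.
\end{theorem}

For the time bound we use Proposition~\ref{prop:store} below, which concerns
only the 2-generator groups.

\begin{proof}
The last assertion is part of Corollary~\ref{cor:geodesic}.

Let the input be $x_1\cdots x_N$. After $l$ rounds the current word will be
$w_lx_{l+1}\cdots x_N$, where $w_l$ spells an $a$-form or a $c$-form of
$x_1\cdots x_l$. We keep that form as a stack, with its terms $h_0,\ldots,h_r$
stored as in Proposition~\ref{prop:store}. We begin with $w_0=\emptyword$ and
the $a$-form $(1)$.

Let $x:=x_{l+1}$. After applying a switching rule to $w_l$ if necessary, we have
an $s$-form with $x\in\langle b,s\rangle$. Let $u$ be the suffix of $w_l$ that
spells its last term $h_r$. If $|h_rx|>|h_r|$, then put $w_{l+1}:=w_lx$.
Otherwise find a $\{b,s\}$-geodesic $u'$ for $h_rx$, apply the rule
$u\to u'x^{-1}$ of $\cR_2$, and cancel $x^{-1}x$ to obtain $w_{l+1}$. In both
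cases $w_{l+1}$ spells the $s$-form obtained by replacing $h_r$ with $h_rx$. In
particular, $w_N$ is geodesic.

Apart from its recursive call, Procedure~\ref{proc:switch} performs a bounded
number of stack operations and of the operations (a)--(c) of
Proposition~\ref{prop:store}. By Proposition~\ref{prop:switch}, it therefore
takes time $O(N)$. Writing out the new words also takes time $O(N)$, so the $N$
rounds take time $O(N^2)$.
\end{proof}

\begin{proposition}
\label{prop:store}
Let $X=\{b,s\}$. Elements $h\in G_X$ can be stored, using integers of absolute
value $O(|h|+1)$, so that a geodesic for $h$ can be written out in time
$O(|h|+1)$, and so that each of the following takes bounded time, for $y\in X$:
\begin{mylist}
\item[(a)] computing $|h|$;
\item[(b)] replacing $h$ by $hy^k$, for a given integer $k$;
\item[(c)] finding the integer $k$ with $h=(h/y)y^k$.
\end{mylist}
\end{proposition}
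\begin{proof}
Put $m:=m_X\geq3$. Form the semidirect product of $G_X$ with an involution
$\iota$ that interchanges $b$ and $s$, and let $\rho:=b\iota$. Then
$b=\rho\iota$, $s=\iota\rho$, and $\rho^l={}_l(b,s)\,\iota^l$ for $l>0$. The
relation of $G_X$ says exactly that $z:=\rho^m$ commutes with $\iota$. So $z$ is
central, of infinite order, and the quotient by $\langle z\rangle$ is the free
product $\Z/m*\Z/2$. Hence $h$ has a unique expression
\begin{equation}
\label{eq:nf}
h=z^d\,\iota^\alpha\,\rho^{l_1}\iota\rho^{l_2}\iota\cdots\iota\rho^{l_r}\,
\iota^\beta,\qquad 0<l_i<m,\quad \alpha,\beta\in\{0,1\},
\end{equation}
where $\beta=0$ if $r=0$. (This is the Garside normal form in other notation.)
We store $d,\alpha,\beta$, the number of $l_i$ that take each of the values
$1,\ldots,m-1$, and the list $l_1,\ldots,l_r$. The list is kept as a stack, in
which each maximal run of equal entries is one record, holding the value and the
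length of the run.

(a) Consider an expression for $h$ like \eqref{eq:nf}, but with no factor $z^d$
and with arbitrary nonzero exponents. Substituting $\rho=b\iota$ and moving
every $\iota$ to the right gives an $X$-word, in which each $\rho^l$ contributes
an alternating piece of length $|l|$ with the sign of $l$. Since $\rho\iota=b$
and $\rho^{-1}\iota=s^{-1}$, the two letters at a junction of pieces are either
equal, or differ in both name and sign. So the word is freely reduced, and the
pieces are its maximal positive and negative alternating subwords.

If $r=0$, then $h=\rho^{md}\iota^\alpha$ is an alternating word of length $m|d|$,
which is geodesic. Otherwise we eliminate $z^d$ from \eqref{eq:nf} as follows.
Select the $e$ largest of the $l_i$, where $e:=\min(r,\max(0,-d))$, breaking
ties arbitrarily. Subtract $m$ from each selected exponent, and absorb the
remaining factor $z^{d+e}$ into the first power of $\rho$. Let $u$ be the
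resulting word. If $d\geq0$ then $u$ is positive, and if $d\leq-r$ then $u$ is
negative. In the remaining case $d+e=0$, and we have $p(u)\leq l$ and
$q(u)\leq m-l$, where $l$ is the least selected $l_i$. In each case $u$ is
geodesic by Proposition~\ref{prop:MM}. So $r,|d|\leq|h|$, the word $u$ can be
written out in linear time, and
$$|h|=m|d|+\sum_{i=1}^r l_i-2\sum_{i\text{ selected}}l_i.$$
This can be evaluated in bounded time from $d$ and the $m-1$ stored counts.

(b) For $k>0$ we have
$$b^k=(\rho\iota)^k,\quad s^k=(\iota\rho)^k,\quad
b^{-k}=z^{-k}(\iota\rho^{m-1})^k,\quad s^{-k}=z^{-k}(\rho^{m-1}\iota)^k.$$
Each of these has a single run of exponents, with value $l$ say. We multiply
\eqref{eq:nf} by it as in the free product, adding $1$ to $d$ whenever $\rho^m$
is removed. The exponents of $h$ that cancel completely are consecutive entries
$m-l$ at the top of the stack. They lie in one record, and so can be removed
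together. After that, at most one further pair of exponents is combined, and
what remains of the new run is appended. Thus only a bounded number of records
and counts change.

(c) Put $K:=|h|\geq|k|$. By Lemma~\ref{lem:dihedral}\,(i),
$$|hy^K|-|hy^{-K}|=|k+K|-|k-K|=2k.$$
So we can find $k$, and then restore $h$, by a bounded number of the operations
(a) and (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCHMR}
R.~Blasco-Garc\'ia, M.~Cumplido, D.~F.~Holt, R.~Morris-Wright and S.~Rees,
Rewriting in Artin groups without $A_3$ or $B_3$ subdiagrams,
arXiv:2412.12195 (December 2024).

\bibitem{BCMW}
R.~Blasco-Garc\'ia, M.~Cumplido and R.~Morris-Wright,
The word problem is solvable for 3-free Artin groups in quadratic time,
arXiv:2204.03523.

\bibitem{BS}
E.~Brieskorn and K.~Saito, Artin-Gruppen und Coxeter-Gruppen,
\emph{Invent. Math.} 17 (1972), 245--271.

\bibitem{Chermak}
A.~Chermak, Locally non-spherical Artin groups,
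\emph{J. Algebra} 200 (1998), 56--98.

\bibitem{CHR}
L.~Ciobanu, D.~F.~Holt and S.~Rees,
Rapid decay and Baum--Connes for large type Artin groups, arXiv:1203.1198.

\bibitem{Dehornoy}
P.~Dehornoy, Alternating normal forms for braids and locally Garside monoids,
\emph{J. Pure Appl. Algebra} 212 (2008), 2413--2439.

\bibitem{Garside}
F.~A.~Garside, The braid group and other groups,
\emph{Quart. J. Math. Oxford} 20 (1969), 235--254.

\bibitem{HR12}
D.~F.~Holt and S.~Rees,
Artin groups of large type are shortlex automatic with regular geodesics,
\emph{Proc. London Math. Soc.} 104 (2012), 486--512.

\bibitem{HR13}
D.~F.~Holt and S.~Rees,
Shortlex automaticity and geodesic regularity in Artin groups,
\emph{Groups Complex. Cryptol.} 5 (2013), 1--23.

\bibitem{HR23}
D.~F.~Holt and S.~Rees, Artin groups of type $(2,3,n)$,
arXiv:2310.14632 (October 2023).

\bibitem{vdL}
H.~van der Lek, \emph{The homotopy type of complex hyperplane complements},
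PhD thesis, Nijmegen, 1983.

\bibitem{MM}
J.~Mairesse and F.~Math\'eus, Growth series for Artin groups of dihedral type,
\emph{Internat. J. Algebra Comput.} 16 (2006), 1087--1107.

\bibitem{Tits}
J.~Tits, Le probl\`eme des mots dans les groupes de Coxeter,
\emph{Symposia Mathematica} 1, Academic Press, 1969, 175--185.

\bibitem{Vernitski}
A.~Vernitski, There are hard braids, arXiv:2611.27472.

\end{thebibliography}

\end{document}
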